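\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Compact Manifolds with Holonomy $\Spin(7)$ and Large Betti Numbers}
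\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $10\,465$ compact $8$-manifolds with holonomy $\Spin(7)$, no two of which have the same Betti numbers. One has $b^2=110\,157$ and $b^4=441\,988$, and another has $b^3=895$. The largest value of $b^4$ previously known to us is Clancy's $15\,118$. We apply Joyce's construction to Calabi--Yau $4$-orbifolds obtained by smoothing a union of two conjugate rational $4$-folds, flopping until a divisor becomes $\CP^3$, and contracting that divisor.
\end{abstract}

\maketitle

\section{Introduction}

Parallel transport along the loops through a point of a Riemannian manifold defines a group of isometries of the tangent space, the holonomy group. By Berger's theorem \cite{Berger}, the holonomy of an irreducible nonsymmetric metric on a simply-connected manifold either belongs to one of five infinite families, or is $G_2$ in dimension $7$, or is $\Spin(7)$ in dimension $8$. Metrics with holonomy $\Spin(7)$ were found locally by Bryant \cite{Bryant}, and complete ones by Bryant and Salamon \cite{BS}. The first compact examples were Joyce's resolutions of torus quotients \cite{Joyce96,JoyceBook}.

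A second construction of Joyce \cite{Joyce99} starts from a Calabi--Yau $4$-orbifold with an antiholomorphic involution. It gave $14$ sets of Betti numbers, with $b^3\leq 33$ and $b^4\leq 11\,662$. Clancy \cite{Clancy} applied it to quasismooth hypersurfaces in ten further weighted projective spaces, and reached $b^2=9$ and $b^4=15\,118$. Later examples include those of Lee \cite{Lee}, Doi and Yotsutani \cite{DY} and Bazaikin \cite{Bazaikin}, who report $(b^2,b^3,b^4)=(10,30,52)$, $(0,0,1678)$ and $(22,10,118)$ respectively. Majewski \cite{Majewski} has extended the resolution method to non-flat orbifolds with singular strata of positive dimension. As far as we know, Clancy's value of $b^4$ has not been exceeded. We prove the following.

\begin{thm}\label{thm:main}
Let $a,c,n,k$ be non-negative integers with
\begin{equation}\label{eq:range}
a\leq 6,\qquad c\leq 5,\qquad n+k\leq 30-4c,\qquad (c,n)\neq(0,0),
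\end{equation}
and put $(\lambda_0,\dotsc,\lambda_6)=(3441,2601,1882,1284,807,451,216)$. There is a compact simply-connected $8$-manifold $M$ with holonomy $\Spin(7)$ and Betti numbers
\begin{align*}
b^2&=6927-886a-921c+121ac+\lambda_an+k,\\
b^3&=\begin{cases}0&\text{if }a=0,\\ (a-1)(an+2c-1)&\text{if }a\geq1,\end{cases}\\
b^4_-&=b^2-2(n+k)+\begin{cases}505+2c&\text{if }a=0,\\ 506-29a&\text{if }a\geq1,\end{cases}\\
b^4_+&=25+b^2-b^3+2b^4_-.
\end{align*}
These manifolds realise $10\,465$ different triples $(b^2,b^3,b^4)$, among them
\[
(110\,157,\ 0,\ 441\,988)\qquad\text{and}\qquad(8091,\ 895,\ 32\,310).
\]
\end{thm}

All these manifolds have $b^2\geq636$, which is more than in any earlier example we know of. To our knowledge the theorem gives the largest known value of each of $b^2$, $b^3$ and $b^4$.

Joyce's construction needs a singular point $\bbC^4/\bbZ_4$. In \cite{Clancy,DY} this point is inherited from a weighted projective space, which restricts the weights severely. We instead build a smooth Calabi--Yau $4$-fold with a free involution and very large cohomology, and create the singular point afterwards.

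Several ingredients come from elsewhere. All of the analysis is Joyce's. Degenerations of Calabi--Yau manifolds into two components go back to \cite{KN,Tyurin}, and the related doubling construction was applied to $\Spin(7)$-manifolds in \cite{DY}. Blowing up a base locus one component at a time is used in \cite{CHNP}. Flopping a divisor down to a projective space is familiar for elliptic $3$-folds \cite{MV}. Our toric data are a modification of those behind the Calabi--Yau $4$-folds of Euler characteristic $1\,820\,448$ attached to the sequence $2,3,7,43$; see \cite{KLRY,ETW,Singh}.

\section{Review of the construction of $\Spin(7)$-manifolds}

Varieties are complex and cohomology has rational coefficients. A \emph{real structure} is an antiholomorphic involution $\tau$. A bar denotes the conjugate of a point, divisor or section, and \emph{real} means equal to its conjugate. Note that $c_1(\bar D)=-\tau^*c_1(D)$ for a divisor $D$.

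We need only the case of \cite[Cond.~5.1]{Joyce99} with one singular point.

\begin{cond}\label{cond:Y}
The pair $(Y,\tau)$ consists of a compact K\"ahler $4$-orbifold with $c_1(Y)=0$ and $h^{2,0}(Y)=0$, and a real structure on it. There is exactly one singular point $p$, and it is modelled on $\bbC^4/\bbZ_4$ with the generator acting as multiplication by $i$. The only fixed point of $\tau$ is $p$, and $Y\setminus\{p\}$ is simply-connected.
\end{cond}

\begin{thm}[Joyce]\label{thm:joyce}
If $(Y,\tau)$ satisfies Condition \ref{cond:Y}, then $Y/\langle\tau\rangle$ has a compact simply-connected resolution $M$ which carries metrics with holonomy $\Spin(7)$. Its Betti numbers satisfy
\begin{gather*}
b^2(M)=\dim H^2(Y)^\tau,\qquad b^3(M)=\tfrac12b^3(Y),\\
b^2(M)+b^4_-(M)=b^2(Y)+h^{3,1}(Y),\\
b^4_+(M)=25+b^2(M)-b^3(M)+2b^4_-(M).
\end{gather*}
\end{thm}

Existence is \cite[Th.~5.14]{Joyce99}. The first three formulae are in \cite[\S7]{Clancy}, and the last says that $\hat A(M)=1$.

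\section{Smoothings of unions of two divisors}\label{sec:smoothing}

The construction in this section will be used twice, first in dimension $3$ and then in dimension $4$.

Let $\cV$ be a smooth variety of dimension $d+1$. Let $B=\{t_0=0\}$ and $B'=\{t_0'=0\}$ be smooth connected projective divisors meeting transversely in a connected variety $K$ with $b^1(K)=0$. Let $f_1,\dotsc,f_r$ and $f'_1,\dotsc,f'_{r'}$ be sections of line bundles whose tensor product is identified with $\cO(B+B')$. We assume that each of these sections cuts out a smooth, possibly empty, divisor on $K$. Repetitions are allowed, and so is $r'=0$.

Regard $t_j=t_0/(f_1\dotsm f_j)$ as the fibre coordinate $u_j/v_j$ of a $\CP^1$-bundle over $\cV$, and put $(u_0,v_0)=(t_0,1)$. Define $t'_j=u'_j/v'_j$ likewise. In the product of $\bbC$ with the fibre product of these bundles, define $\cX$ by
\begin{equation}\label{eq:chain}
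u_{j-1}v_j=f_jv_{j-1}u_j,\qquad u'_{j-1}v'_j=f'_jv'_{j-1}u'_j,\qquad u_ru'_{r'}=\eps\, v_rv'_{r'}.
\end{equation}
The fibre $X_\eps$ over $\eps\in\bbC$ maps to the hypersurface $t_0t_0'=\eps\prod f_j\prod f_j'$ in $\cV$. We assume that $\cX\to\bbC$ is projective.

Let $\tilde B$ be obtained from $B$ by blowing up the subvarieties $K\cap\{f'_j=0\}$ in turn, each taken inside the strict transform of $K$. That strict transform is always isomorphic to $K$. Define $\tilde B'$ from $B'$ and the $f_j$ in the same way. Let
\[
\rho^i:H^i(\tilde B)\oplus H^i(\tilde B')\to H^i(K)
\]
be the difference of the restriction maps.

\begin{prop}\label{prop:smoothing}
Near $\eps=0$ the family $\cX$ is a semistable degeneration with central fibre $\tilde B\cup_K\tilde B'$. For small $\eps\neq0$ the canonical class of $X_\eps$ is the pull-back of $K_\cV+B+B'$, and
\begin{align*}
H^2(X_\eps)&\cong\ker\rho^2/\langle(K,-K)\rangle,\\
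b^3(X_\eps)&=\dim\ker\rho^3+2\dim\coker\rho^2,\\
\chi(X_\eps)&=\chi(\tilde B)+\chi(\tilde B')-2\chi(K),\\
\chi(\Omega^1_{X_\eps})&=\chi(\Omega^1_{\tilde B})+\chi(\Omega^1_{\tilde B'})-\chi(\Omega^1_K)+\chi(\cO_K).
\end{align*}
The isomorphism is induced by the specialisation map $H^2(X_0)\to H^2(X_\eps)$.
\end{prop}

\begin{proof}
Let $\tilde\cV$ be defined by the first two sets of equations in \eqref{eq:chain}. On $\tilde\cV$ the equation $u_r=0$ forces $u_{r-1}=\dotsb=u_0=0$. What remains are the primed equations over $B$, and these define the iterated blow-up $\tilde B$. So $\{u_r=0\}=\tilde B$ as schemes. Likewise $\{u'_{r'}=0\}=\tilde B'$, and the intersection of the two is $K$.

Every component of $\tilde\cV$ has dimension at least $d+1$. Since $\tilde B$ and $\tilde B'$ are smooth of dimension $d$, it follows that $\tilde\cV$ is smooth along them, and they meet transversely. Near $K$ the last equation reads $\eps=t_rt'_{r'}$, and away from $K$ the fibre $X_0$ is smooth. This proves semistability.

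The $j$th $\CP^1$-bundle has relative canonical class $-\dv u_j-\dv v_j$, and the $j$th equation has class $\dv u_{j-1}+\dv v_j$. In the adjunction formula everything therefore cancels except $K_\cV+\dv u_0+\dv u'_0$.

The remaining statements follow from Steenbrink's weight spectral sequence \cite{Steenbrink}. It degenerates at $E_2$, and the rows of its $E_1$ page are the complexes
\[
H^{i-2}(K)(-1)\to H^i(\tilde B)\oplus H^i(\tilde B')\to H^i(K).
\]
For $b^3$ we also use that monodromy identifies the graded pieces of weights $4$ and $2$ in the limit $H^3$.
\end{proof}

\section{Toric varieties and hypersurfaces}

We use the following facts from \cite{DK} and \cite[Ch.~9]{CLS}. Let $H$ be a member of a nef linear system on a smooth projective toric variety, and suppose that its polytope has dimension $d$.
\begin{itemize}
\item[(T1)] If $d=0$, then $H$ is empty. If the polytope is a primitive segment, then $H$ is connected and $\cO_H$ has no higher cohomology. If $d\geq2$, then $H$ is connected, $h^{d-1}(\cO_H)$ is the number of relative interior lattice points, and there is no other higher cohomology.
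\item[(T2)] If $H$ is transverse to all orbits, its intersection with an orbit of dimension $e\geq 1$ has Euler characteristic $(-1)^{e-1}$ times the normalised $e$-dimensional volume of the corresponding face.
\item[(T3)] If moreover the open torus has dimension $d$, then restriction from the torus to its intersection with $H$ is an isomorphism on $H^i$ for $i<d-1$.
\end{itemize}

\subsection{A toric $3$-fold}
For $\xi\in\bbR^3$ put
\[
\ell(\xi)=42-21\xi_1-14\xi_2-6\xi_3,\qquad s(\xi)=6-3\xi_1-2\xi_2-\xi_3,
\]
and let $\mu_a=\ell-as$. The simplex $\Delta=\{\xi_i\geq0,\ \ell\geq0\}$ is reflexive about $(1,1,1)$ and has normalised volume $42$. Its $23$ boundary lattice points are $(2,0,0)$ and $(0,3,0)$, where $\ell=s=0$, together with the sets
\begin{align*}
\cE&=\{(0,0,j)_{0\leq j\leq7},\ (1,0,0),\ (0,1,0),\ (0,2,0)\},\\
\cI&=\{(1,1,0),\ (1,0,j)_{1\leq j\leq3},\ (0,1,j)_{1\leq j\leq4},\ (0,2,j)_{1\leq j\leq2}\}.
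\end{align*}
The $11$ points of $\cE$ lie on edges, and the $10$ points of $\cI$ are interior to facets. We write $\eta=(0,0,1)$ and $\zeta=(0,0,7)$. For $0\leq a\leq6$ we have $\mu_a(\zeta)=a$, and $\mu_a>0$ on the rest of $\cE\cup\cI$. Direct summation gives
\begin{equation}\label{eq:sums}
\begin{gathered}
\sum_\cE\mu_a=231-29a,\qquad \sum_\cI\mu_a=96-11a,\\
\sum_\cE\mu_a\mu_c=6461-875(a+c)+121ac.
\end{gathered}
\end{equation}

Put $n_\xi=\xi-(1,1,1)$ and $\delta=(0,0,1)$. Define a basis $x_1,x_2,x_3$ of the character lattice by
\[
\langle x_1^2,n_\xi\rangle=\xi_1-\ell(\xi),\qquad \langle x_2^3,n_\xi\rangle=\xi_2-\ell(\xi),\qquad \langle x_3^7,n_\xi\rangle=\xi_3-\ell(\xi).
\]
For $m=x_1^{m_1}x_2^{m_2}x_3^{m_3}$ we then have
\[
\langle m,\delta\rangle=3m_1+2m_2+m_3,\qquad \langle m,n_0\rangle=-21m_1-14m_2-6m_3.
\]
The fan over the faces of $\Delta$ is the normal fan of $\Delta^\vee=\conv(1,x_1^2,x_2^3,x_3^7)$, whose only interior lattice point is $x_1x_2x_3$.

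We will also use the polytope
\[
\Pi=\conv(1,\ x_1,\ x_2^2,\ x_1x_2,\ x_1x_3^2,\ x_2^2x_3,\ x_3^6).
\]
It is defined by $m_i\geq0$ and
\[
m_1\leq1,\quad m_1+m_2\leq2,\quad 4m_1+2m_2+m_3\leq6,\quad 7m_1+5m_2+2m_3\leq12.
\]
The inner normals are the $n_\xi$ with $\xi$ a nonzero vertex of $\Delta$ or, respectively, $\xi=(0,2,2)$, $(1,0,3)$, $(0,2,1)$, $(1,0,1)$. For each edge of $\Pi$ other than $[x_1x_2,x_3^6]$, the two normals lie over a common facet of $\Delta$. The normal cone of that one edge meets $\partial\Delta$ in the path from $(1,0,1)$ through $\eta$ to $(0,2,1)$. So every ray in the common refinement of the normal fans of $\Delta^\vee$ and $\Pi$ is spanned by some $n_\xi$.

Star subdivision of this refinement at all $23$ vectors $n_\xi$ gives a projective simplicial fan $\Sigma$. It is smooth, because empty lattice triangles are unimodular and $\Delta$ is reflexive. Its toric variety has $b^2=20$ and $\chi=42$.

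Call a maximal cone of $\Sigma$ \emph{lower} if it lies in the normal cone of $\Pi$ at $x_3^6$, and \emph{upper} otherwise. This normal cone contains $-\delta$ in its interior. Its boundary, the \emph{equator}, is the cone over the closed path
\[
(2,0,0),\ (1,0,1),\ (0,0,1),\ (0,1,1),\ (0,2,1),\ (0,3,0).
\]
Projection along $\delta$ takes the equator bijectively to the smooth complete fan with rays $(1,-1)$, $(0,-1)$, $(-1,-1)$, $(-1,0)$, $(-1,1)$, $(-1,2)$.

\subsection{A toric $4$-fold}
In $\bbZ^3\oplus\bbZ$ take the vectors $(n_\xi,0)$ and
\[
p_0=(0,1),\qquad p_1=(\delta,1),\qquad q_0=(n_0,-1),\qquad q_1=(n_0+\delta,-1).
\]
Join $p_0$ to each lower cone, $p_1$ to each upper cone, and both to each $2$-dimensional cone of the equator. Do the same with $q_0$ and $q_1$. By our description of the equator, this gives a smooth complete fan. Let $V_0$ be its toric variety, with toric divisors $D_\xi,P_0,P_1,Q_0,Q_1$. Then $b^2(V_0)=23$.

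The last coordinate is a character $\omega$, which defines a fibration $V_0\to\CP^1$. The singular fibres are $P_0+P_1$ and $Q_0+Q_1$, and the other fibres have fan $\Sigma$. The lattice involution $(v,j)\mapsto(v+jn_0,-j)$ preserves the fan of $V_0$. Composing it with complex conjugation gives a real structure with $\bar D_\xi=D_\xi$ and $\bar P_i=Q_i$. We fix two distinct real fibres $U$ and $F$, lying over the circle $|\omega|=1$.

Let $\Phi$ be the polytope of a nef divisor $\sum h_\xi D_\xi$ for the fan $\Sigma$. For integers $\gamma,\gamma',e$ define a divisor on $V_0$ by
\[
[\Phi;\gamma,\gamma',e]=\sum h_\xi D_\xi-\gamma P_1+eQ_0+(e-\gamma')Q_1.
\]
Writing $y_+=\max(y,0)$, its polytope consists of the $m\omega^j$ with $m\in\Phi$ and
\begin{equation}\label{eq:bounds}
(\gamma-\langle m,\delta\rangle)_+\leq j\leq e+\langle m,n_0\rangle-(\gamma'-\langle m,\delta\rangle)_+.
\end{equation}
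We call the upper bound minus the lower bound the \emph{width} at $m$.

\begin{lem}\label{lem:nef}
The variety $V_0$ is projective. The divisors $A=[\Delta^\vee;6,6,42]$ and $N=[\Pi;6,5,36]$ are nef, and $\bar N-N\sim Q_0-P_0$. If we put
\[
\Theta_a=\sum\mu_a(\xi)D_\xi+(6-a)(P_0+Q_0),
\]
then $-K_{V_0}\sim A+F\sim\Theta_a+(31-4a)F$.
\end{lem}

\begin{proof}
Let $m_\sigma$ be the vertex of $\Phi$ belonging to a maximal cone $\sigma\in\Sigma$. Suppose that $\langle m_\sigma,\delta\rangle\geq\gamma,\gamma'$ for lower $\sigma$, that $\langle m_\sigma,\delta\rangle\leq\gamma,\gamma'$ for upper $\sigma$, and that the width is non-negative at the vertices. By concavity the width is then non-negative on all of $\Phi$.

The Cartier datum of $[\Phi;\gamma,\gamma',e]$ on a maximal cone is $m\omega^j$, with $j$ equal to one of the bounds in \eqref{eq:bounds}. Here $m$ is some $m_\sigma$ or, for an equatorial cone, the point between the two adjacent $m_\sigma$ at which $\langle m,\delta\rangle$ is $\gamma$ or $\gamma'$. All these data lie in the polytope, so the divisor is nef. If $\Phi$ is ample and all the inequalities are strict, then the data are distinct and the divisor is ample. We can arrange this by adding a large multiple of $\Pi$ to an ample polytope and taking $e$ large.

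For $N$, the pairing with $\delta$ is $6$ at $x_3^6$ and at most $5$ at the other vertices. The widths at the seven vertices, in the order listed, are $25,10,5,0,2,1,0$. For $A$, the pairings at $1,x_1^2,x_2^3,x_3^7$ are $0,6,6,7$ and the widths are $30,0,0,0$. The vertex $1$ belongs only to an upper cone, and $x_3^7$ only to lower cones. So $N$ and $A$ are nef.

From $P_0+P_1\sim Q_0+Q_1\sim F$ we get $\bar N\sim[\Pi;5,6,36]\sim N+Q_0-P_0$. The toric boundary minus $\dv(x_1x_2x_3)$ equals $A+P_0+P_1$, and $A\sim\Theta_0+30F$. Finally $\dv x_3\sim-\sum s(\xi)D_\xi-P_0-Q_0-4F$, which gives the statement for every $a$.
\end{proof}

\subsection{A hypersurface in $V_0$}
Let $T=\{\alpha=0\}$ be a general real member of the base-point-free system $|A|=|\Theta_0+30F|$. Real members are Zariski dense, so Bertini's theorem applies to them. In particular $K=T\cap U$ is a smooth anticanonical K3 surface in $U$. Put $\Gamma_\xi=K\cap D_\xi$.

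For $\xi\in\cI$ the face of the polytope of $A$ belonging to $D_\xi$ is a point. For $\xi\in\cE\setminus\{\zeta\}$ it is the empty triangle $\conv(x_1^2,x_2^3,x_3^7)$ or one of its edges. The faces belonging to the other toric divisors have dimension $3$. Applying (T1) to these faces and to those of $\Delta^\vee$, we find the following.
\begin{itemize}
\item The hypersurface $T$ is disjoint from $D_\xi$ for $\xi\in\cI$, and meets each of the other $17$ toric divisors in a connected surface.
\item The $13$ curves $\Gamma_\xi$ with $\xi\notin\cI$ are connected. The curve $\Gamma_\zeta$ is elliptic, and $\Gamma_\xi$ is rational for $\xi\in\cE\setminus\{\zeta\}$.
\end{itemize}

\begin{lem}\label{lem:T}
The map $H^2(V_0)\to H^2(T)$ is onto, $b^2(T)=13$ and $\chi(T)=-336$. The groups $H^2(T)$ and $H^2(U)$ have the same image in $H^2(K)$, of dimension $10$.
\end{lem}

\begin{proof}
Let $T^\circ$ be the part of $T$ in the open torus. By (T3), $H^2(T^\circ)$ is pure of weight $4$, so $H^2(T)\to H^2(T^\circ)$ is zero. Hence the $17$ boundary surfaces span $H^2(T)$. Since $b^1(T)=0$ and $b^1(T^\circ)=4$, there are exactly four relations among them. The two images in $H^2(K)$ are both spanned by the $13$ curves $\Gamma_\xi$, and by (T3) there are exactly three relations among these.

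The fibres of $T$ over $\omega=0,\infty$ are semistable degenerations of a K3 surface with an elliptic double curve, so each has Euler characteristic $24$. Over $\bbC^*$ we apply (T2). The width of $A$ vanishes on $\conv(x_1^2,x_2^3,x_3^7)$, so only the faces of $\Delta^\vee$ containing $1$ contribute. Each contributes once, since the normal cone at $1$ belongs to $\Sigma$.

The plane through $x_1^2,x_2^3,x_3^6$ cuts $\Delta^\vee$ into simplices of normalised volumes $36$ and $6$. The width is linear on each, and equals $6$ at $x_3^6$. The normalised volume of the region over such a simplex is its own normalised volume times the sum of the widths at its vertices. So the whole polytope has volume $36\cdot36+6\cdot6=1332$. Treating the three coordinate planes, the three axes and the vertex in the same way, we get
\[
\chi(T)=48-1332+(666+444+180)-(222+90+60)+30=-336.\qedhere
\]
\end{proof}

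The next surface is the reason for introducing the two singular fibres of $V_0$.

\begin{lem}\label{lem:S}
Let $S=T\cap D_\eta$. The restrictions of $N$ and $\bar N$ define a morphism $S\to\CP^1\times\CP^1$, under which they are the pull-backs of $\cO(1,0)$ and $\cO(0,1)$. It is the blow-up of two points which do not lie on a common ruling. Both exceptional curves are real.
\end{lem}

\begin{proof}
The face of the polytope of $A$ belonging to $D_\eta$ is $[x_1^2,x_2^3]$. So $S$ is a general fibre of the toric morphism $x_1^2/x_2^3:D_\eta\to\CP^1$. It is a toric surface, whose rays are the neighbours of $n_\eta$ annihilated by $x_1^2/x_2^3$. These are $n_{(0,0,2)},p_1,p_0,n_0,q_0,q_1$. Modulo $n_\eta$, and in the basis $(\delta,0)$, $p_0$, they are
\[
(1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1).
\]
The faces of the polytopes of $N$ and $[\Pi;5,6,36]$ belonging to $D_\eta$ are $[x_3^6,x_1x_2\omega]$ and $[x_3^6,x_1x_2]$. They define the toric morphism $(i,j)\mapsto(j-i,-i)$ to $\CP^1\times\CP^1$. This contracts exactly the curves cut out by $D_0$ and $D_{(0,0,2)}$, and sends them to opposite fixed points.
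\end{proof}

\subsection{A Calabi--Yau $3$-fold}
From now on we fix $(a,c,n,k)$ satisfying \eqref{eq:range}. Apply Section \ref{sec:smoothing} with $\cV=V_0$, $B=U$, $B'=T$ and $r'=0$. For $f_1,\dotsc,f_r$ take equations of the components of $\Theta_a+(31-4a)F$, repeated according to multiplicity, with real product and with $f_1$ defining $D_\eta$.

The first set of equations in \eqref{eq:chain} defines an iterated blow-up $\pi:V\to V_0$. Its centres are the surfaces $D_\xi\cap U$, taken in the strict transform of $U$, and each is used $\mu_a(\xi)$ times. So $V$ is smooth, projective, rational and real. Its cohomology is all of type $(p,p)$, and by \eqref{eq:sums}
\begin{equation}\label{eq:b2V}
b^2(V)=350-40a.
\end{equation}

Let $\tilde U$ and $G_{\xi,0}$ be the strict transforms of $U$ and $D_\xi$. For $1\leq j\leq\mu_a(\xi)$ let $G_{\xi,j}\subset V$ be the divisor created by the $j$th use of $D_\xi\cap U$. These divisors are smooth, because $V_0$ is a product near $U$ and the blow-ups are toric in product coordinates. The divisor $G_{\xi,j}$ has multiplicity $1$ in $\pi^*D_\xi$ and multiplicity $j$ in $\pi^*U$. Also $-K_V\sim\pi^*A+\tilde U$.

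Write $u=u_r$ and $v=v_r$. These sections have no common zero. We have $\dv u=\tilde U$, and $v$ vanishes to order $\mu_a(\xi)-j$ along $G_{\xi,j}$. Define
\[
Z=\{\alpha u=\eps_0v\}\in|-K_V|,
\]
where $\eps_0$ is a small general real number. As $\alpha$ and $\eps_0$ vary, these divisors form a base-point-free system. We may therefore assume that $Z$ is smooth and transverse to all the $G_{\xi,j}$, $P_i$, $Q_i$ and $F$. It is real and disjoint from $\tilde U$. Since $V$ is rational, $Z$ is connected and $h^1(\cO_Z)=h^2(\cO_Z)=0$.

Because $f_1$ defines $D_\eta$, the map $G_{\eta,0}\to D_\eta$ is an isomorphism. It identifies $Z\cap G_{\eta,0}$ with $S$.

\begin{prop}\label{prop:Z}
The map $H^2(V)\to H^2(Z)$ is onto, $b^2(Z)=253-29a$ and $\chi(Z)=120-60a$. The real divisor classes on $Z$ span a space of dimension $252-29a$.
\end{prop}

\begin{proof}
The $3$-fold $Z$ degenerates to $U\cup_K\tilde T$, where $\tilde T$ is obtained from $T$ by blowing up $231-30a$ rational curves and $a$ elliptic curves. Proposition \ref{prop:smoothing} and Lemma \ref{lem:T} give
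\begin{align*}
b^2(Z)&=20+13+(231-29a)-10-1,\\
\chi(Z)&=42-336+2(231-30a)-48.
\end{align*}
The map $H^2(V)\to H^2(\tilde T)$ is onto by Lemma \ref{lem:T} and the connectedness of the $\Gamma_\xi$. It remains to lift the elements $(y,0)$ of $\ker\rho^2$. The kernel of $H^2(U)\to H^2(K)$ has dimension $10$, so it is spanned by the independent classes $D_\xi$ with $\xi\in\cI$. The divisors $\pi^*D_\xi$ are disjoint from $\tilde T$ and give the required lifts.

The divisor classes on $V$ which change sign under conjugation are the multiples of $P_0-Q_0$. This class is nonzero on $S$ by Lemmas \ref{lem:nef} and \ref{lem:S}, and the last statement follows.
\end{proof}

\section{Antiholomorphic involutions}\label{sec:X}

Consider the effective anticanonical divisor
\[
\Theta=\tilde U+\pi^*\bigl(\Theta_c+nU+k(P_0+P_1)+(30-4c-n-k)F\bigr)
\]
on $V$. The multiplicity of $G_{\xi,j}$ in $\Theta$ is $\mu_c(\xi)+nj$. Choose sections $\theta$ and $W$ of $-K_V$ which define $\Theta$ and $Z$, with $W$ real.

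We now apply Section \ref{sec:smoothing} a second time, and reuse its notation. Since $c\leq5$, the divisor $\Theta+P_0-Q_0$ is effective and contains $G_{\eta,0}$. Let $f_1,\dotsc,f_r$ be equations of its components, repeated according to multiplicity, with $f_r$ defining $G_{\eta,0}$. Put $f_j'=\bar f_j$, and identify $\prod f_j\bar f_j$ with $\theta\bar\theta$.

Let $\cV$ be the total space of $-K_V$, let $t_0$ be the tautological section, and put $t_0'=W-t_0$. Then $B$ and $B'$ are copies of $V$ meeting transversely in $Z$, and $K_\cV+B+B'\sim0$. The hypersurface
\begin{equation}\label{eq:double}
t_0(W-t_0)=\eps\,\theta\bar\theta
\end{equation}
is finite over $V\times\bbC$, so $\cX\to\bbC$ is projective. The real structure
\[
(x,t_0,\eps)\mapsto\bigl(\bar x,\overline{W(x)-t_0},\bar\eps\bigr)
\]
lifts to a real structure $\tau$ on $\cX$, which exchanges the primed and unprimed coordinates. Let $X=X_\eps$ for a small real $\eps<0$.

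\begin{prop}\label{prop:X}
The $4$-fold $X$ is smooth, projective and simply-connected, with $K_X\sim0$ and $h^{2,0}(X)=0$. The involution $\tau$ acts freely on $X$.
\end{prop}

\begin{proof}
Proposition \ref{prop:smoothing} shows that $X$ is smooth with $K_X\sim0$. It also shows that the limit Hodge structure on $H^2$ has type $(1,1)$, so $h^{2,0}(X)=0$.

The variety $\tilde B$ is rational, so $\pi_1(\tilde B\setminus Z)$ is normally generated by a meridian of $Z$. A fibre of the last exceptional divisor is a sphere meeting $Z$ transversely in one point, so the meridian is trivial. The same holds for $\tilde B'$. Topologically $X$ is glued from the complements of tubular neighbourhoods of $Z$ in $\tilde B$ and $\tilde B'$. Hence $\pi_1(X)=1$ by van Kampen's theorem.

The fixed set of a real structure on a smooth connected variety is empty or Zariski dense. So if $\tau$ had a fixed point, it would have one at which $\theta\neq0$. There $x=\bar x$ and $W-t_0=\bar t_0$, and \eqref{eq:double} becomes $|t_0|^2=\eps|\theta|^2$. This is impossible for $\eps<0$.
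\end{proof}

\section{Singularities}

We now create the singular point required by Condition \ref{cond:Y}.

\begin{lem}\label{lem:D}
There are a smooth real divisor $D\subset X$ and a real nef class $\Lambda$ on $X$ with the following properties. The divisor $D$ is the pull-back to $S$ of the bundle $\bbP(\cO(1,0)\oplus\cO(0,1))$ over $\CP^1\times\CP^1$. The total space of that bundle is the blow-up of $\CP^3$ along two disjoint lines, and $\Lambda|_D$ is the pull-back of $\cO_{\CP^3}(2)$.
\end{lem}

\begin{proof}
Let $D$ be the locus lying over $S\subset V$ on which $u_j=u'_j=0$ for all $j<r$. Both $f_r$ and $f'_r$ vanish on $S$. So the equations \eqref{eq:chain} leave $t_r$ free, and determine $t'_r=\eps/t_r$.

The coordinate $t_r$ takes values in $\cO(-K_V-\Theta-P_0+Q_0)\cong\cO(\bar N-N)$. It therefore defines a morphism $X\to\bbP_V(\cO(N)\oplus\cO(\bar N))$, which identifies $D$ with the part of this bundle over $S$. The description of $D$ now follows from Lemma \ref{lem:S}.

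Let $\Lambda_0$ be the pull-back to $X$ of the tautological quotient line bundle. It is nef by Lemma \ref{lem:nef}, and on $D$ it is the pull-back of $\cO_{\CP^3}(1)$. Its restrictions to the two sections $t_r=0,\infty$ of $D\to S$ are $N$ and $\bar N$ in some order. Since $\tau$ exchanges these sections, $\Lambda_0|_D$ is real. Take $\Lambda=\Lambda_0+\bar\Lambda_0$.
\end{proof}

The next lemma realises a blow-down of $D$ by a flop of $X$, without losing projectivity.

\begin{lem}\label{lem:flop}
Let $X$ be any smooth projective $4$-fold with $K_X\sim0$ and a free real structure. Let $D\subset X$ be a smooth real divisor, and let $\phi:D\to D'$ be the equivariant blow-up of a smooth, possibly disconnected, curve in a smooth $3$-fold. Suppose that $H$ is an ample $\bbQ$-divisor on $X$, and that $H|_D+\beta K_D$ is the pull-back of an ample class on $D'$ for some rational $\beta>0$.

Then the curves contracted by $\phi$ can be flopped. The result is a smooth projective $4$-fold $X'$ with a free real structure, in which the strict transform of $D$ is $D'$. The strict transform of $H+\beta'D$ is ample for $\beta'$ slightly larger than $\beta$. Each flopped curve meets $D'$ transversely in one point.
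\end{lem}

\begin{proof}
Let $E\subset D$ be the exceptional surface. Both $\cO_D(E)$ and $\cO_X(D)|_D=K_D$ have degree $-1$ on a fibre of $E$. So the normal bundle of $E$ in $X$ restricts to $\cO(-1)^{\oplus2}$ on each fibre. Blowing up $E$ gives a bundle of quadrics over the curve, with normal bundle $\cO(-1,-1)$ on each quadric. By \cite{FN} the other ruling can be blown down, giving a complex manifold $X'$. This is a family of Atiyah flops. It induces $\phi$ on $D$, and each new curve meets $D'$ transversely in one point.

The class $H+\beta D$ is big, is positive on curves not contained in $D$, and is nef on $D$. Its degree is zero exactly on the fibres of $E$. By the base-point-free theorem \cite[Th.~3.3]{KM}, a nef and big class on a smooth projective variety with trivial canonical class is semiample. So $H+\beta D$ is the pull-back of an ample class under a birational morphism $X\to X^\flat$ which contracts exactly these fibres.

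The induced map $X'\to X^\flat$ contracts exactly the new curves, so $D'$ is relatively ample for it. This proves that $X'$ is projective, and gives the statement about $H+\beta'D$. The construction is equivariant. The real structure on $X'$ is free, because a nonempty fixed set would be Zariski dense.
\end{proof}

\begin{prop}\label{prop:Y}
The $4$-fold $X$ of Section \ref{sec:X} is equivariantly birational to an orbifold $Y$ satisfying Condition \ref{cond:Y}. The manifold $M$ given by Theorem \ref{thm:joyce} has
\begin{gather*}
b^2(M)=\dim H^2(X)^\tau,\qquad b^3(M)=\tfrac12b^3(X),\\
1+b^2(M)-b^3(M)+b^4_-(M)=-\chi(\Omega^1_X).
\end{gather*}
\end{prop}

\begin{proof}
By Lemma \ref{lem:D}, we obtain $D$ from $\CP^3$ by blowing up two conjugate lines, and then two real fibres of the resulting $\CP^1$-bundle. The curves contracted by $D\to\CP^3$ lie in the two conjugate sections $t_r=0,\infty$, each a copy of $S$. In one section they are the exceptional curves $e_1,e_2$, the smooth members $R$ of one ruling, and the curves $R-e_1$ and $R-e_2$. In the other they are the conjugates of these. We have $K_D\cdot e_i=K_D\cdot R=-1$.

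Take a real ample class $H_0$ on $X$, and put $\beta_i=H_0\cdot e_i$ and $\beta_3=H_0\cdot R$. We may suppose that $\beta_1\leq\beta_2<\beta_3$. Let $H=H_0+m\Lambda$ with $m$ large. This class is ample, and the degrees of $H|_D+\beta K_D$ on $e_i$, $R$ and $R-e_i$ are
\[
\beta_i-\beta,\qquad\beta_3-\beta,\qquad\beta_3-\beta_i.
\]
We apply Lemma \ref{lem:flop} as $\beta$ increases through $\beta_1$, $\beta_2$ and $\beta_3$. This blows down the surface swept out by $e_1$, then the one swept out by $e_2$, and then the two sections. If $\beta_1=\beta_2$, the first two steps are taken together.

At each step the class descends to the blown-down $3$-fold, and is positive on all remaining curves contracted to points of $\CP^3$. The fibres over $\CP^3$ have dimension at most one, so the class is relatively ample. It is therefore ample for large $m$, as the lemma requires.

We arrive at a smooth projective $X'$ with a free real structure and a real divisor $D'\cong\CP^3$, whose normal bundle is $\cO(-4)$. Add to a real ample class the multiple of $D'$ which makes it trivial on $D'$. As in the proof of Lemma \ref{lem:flop}, the sum is semiample, and it contracts $D'$ to a point $p$ of a normal projective variety $Y$. The groups $H^1(\cO(4j))$ and $H^1(T_{\CP^3}(4j))$ vanish for $j>0$. So by Grauert's criterion \cite{Grauert} a neighbourhood of $D'$ is isomorphic to a neighbourhood of the zero section in $\cO(-4)$. Thus $p$ is modelled on $\bbC^4/\bbZ_4$, and it is the only fixed point of $\tau$.

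The flops are isomorphisms outside codimension $2$, so $X'$ is simply-connected. A curve produced by the last flop meets $D'$ transversely once, so $X'\setminus D'$ is simply-connected too. Each flop replaces a $\CP^1$-bundle over a curve by another over the same curve. It therefore preserves the Hodge numbers, and it preserves $H^2$ together with the action of $\tau$.

Contracting $D'$ removes one class of each of the types $(1,1)$, $(2,2)$ and $(3,3)$, and $\tau^*[D']=-[D']$. So Condition \ref{cond:Y} holds. The formulae follow from Theorem \ref{thm:joyce}, since $b^3(X)=2h^{2,1}(X)$ and $-\chi(\Omega^1_X)=h^{1,1}(X)-h^{2,1}(X)+h^{3,1}(X)$.
\end{proof}

\section{Determining the Betti numbers of $M$}

\subsection{The centres of the blow-ups}
Let $S_1,\dotsc,S_L$ be the nonempty surfaces among the $Z\cap\{f_j=0\}$ of Section \ref{sec:X}, listed with repetition. They are the centres of the blow-ups which produce $\tilde B'$ from $V$.

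\begin{lem}\label{lem:surfaces}
The components of $\Theta$ which meet $Z$ are among those in Table \ref{tab:surfaces}. Each divisor in the table meets $Z$ in a connected surface with the stated invariants.
\end{lem}

\begin{table}[htbp]
\begin{tabular}{|l|c|c|c|}
\hline
Divisor & Multiplicity in $\Theta$ & $h^1(\cO)$ & $\chi(\cO)$\\
\hline
$G_{\xi,j}$, $\xi\in\cE\setminus\{\zeta\}$, $0\leq j<\mu_a(\xi)$ & $\mu_c(\xi)+nj$ & 0 & 1\\
$G_{\xi,j}$, $\xi\in\cE\cup\cI$, $j=\mu_a(\xi)>0$ & $\mu_c(\xi)+nj$ & 0 & 1\\
$G_{\zeta,j}$, $0<j<a$ & $c+nj$ & 1 & 0\\
$G_{\zeta,0}$, when $a\geq1$ & $c$ & 0 & 5\\
$G_{\zeta,0}$, when $a=0$ & $c$ & 0 & 6\\
$P_0$, $Q_0$, $P_1$ & $6-c+k$, \ $6-c$, \ $k$ & 0 & 1\\
$F$ & $30-4c-n-k$ & 0 & 2\\
\hline
\end{tabular}
\bigskip
\caption{\label{tab:surfaces}The surfaces cut out on $Z$ by the components of $\Theta$.}
\end{table}

\begin{proof}
Suppose that $j<\mu_a(\xi)$. Then $v$ vanishes on $G_{\xi,j}$, so $Z\cap G_{\xi,j}$ is given by $\alpha=0$. The map from $G_{\xi,j}$ to its image in $V_0$ has connected fibres. Hence the intersection is empty for $\xi\in\cI$, and connected for $\xi\in\cE$. If $j>0$ it is birationally ruled over $\Gamma_\xi$. If $j=0$ it is birational to $T\cap D_\xi$, and (T1) applies. For $\xi\neq\zeta$ the relevant face has no interior lattice points. For $\xi=\zeta$ it is $\conv(x_1^2,x_2^3,\omega^6,\omega^{36})$, whose interior lattice points are $x_1x_2\omega^i$ for $2\leq i\leq5$.

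Suppose that $j=\mu_a(\xi)>0$. Then $u/v$ is a coordinate on the general fibre $\CP^1$ of $G_{\xi,j}\to D_\xi\cap U$, so $Z$ has degree one on that fibre. A general member of a base-point-free system is either connected or a union of algebraically equivalent components. So $Z\cap G_{\xi,j}$ is connected, and it is birational to the toric surface $D_\xi\cap U$.

If $a=0$, then as $\eps_0\to0$ the surface $Z\cap G_{\zeta,0}$ specialises to the union of $D_\zeta\cap U$ and a smooth surface birational to $T\cap D_\zeta$. These meet in the elliptic curve $\Gamma_\zeta$. So $\chi(\cO)=1+5$, and $h^1(\cO)=0$ by semicontinuity.

On $P_i$, $Q_i$ and $F$ the $3$-fold $Z$ cuts out divisors in the class of $A$. For $P_i$ and $Q_i$ the polytopes are the two parts into which the plane $\langle m,\delta\rangle=6$ divides $\Delta^\vee$. They have no interior lattice points, because $x_1x_2x_3$ lies on that plane. For $F$ the polytope is $\Delta^\vee$. Now apply (T1).
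\end{proof}

Passing from $\Theta$ to $\Theta+P_0-Q_0$ changes neither the number of surfaces nor their invariants. By \eqref{eq:sums},
\[
\sum_\cE\tfrac12\mu_a(\mu_a+1)+\sum_\cI\mu_a=3442-\tfrac12a(1801-121a)=\lambda_a+1.
\]
Adding the multiplicities in Table \ref{tab:surfaces} therefore gives
\begin{equation}\label{eq:L}
\begin{split}
L&=\sum_\cE\mu_a\mu_c+\sum_{\cE\cup\cI}\mu_c+(\lambda_a+1)n+(12-2c+2k)+(30-4c-n-k)\\
&=6830-875a-921c+121ac+\lambda_an+k.
\end{split}
\end{equation}
The number of irregular surfaces among the $S_i$ is $L'=\sum_{0<j<a}(c+nj)$. Put $c_0=c$ if $a=0$, and $c_0=0$ otherwise. Then
\begin{equation}\label{eq:chiO}
\sum_i\chi(\cO_{S_i})=L-L'+30-n-k+c_0.
\end{equation}

\subsection{The Betti numbers}

\begin{prop}\label{prop:betti}
The manifold $M$ of Proposition \ref{prop:Y} has the Betti numbers stated in Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:smoothing} to the degeneration of $X$ to $\tilde B\cup_Z\tilde B'$. The involution $\tau$ acts on the total space and exchanges the two components. By Proposition \ref{prop:Z}, $H^2$ of either component maps onto $H^2(Z)$.

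The $\tau^*$-invariant part of $\ker\rho^2$ consists of the pairs of divisor classes $(y,-\bar y)$ with $(y+\bar y)|_Z=0$. It has dimension $b^2(\tilde B)-(252-29a)$, and it contains $(Z,-Z)$. Since $b^2(\tilde B)=b^2(V)+L$, equation \eqref{eq:b2V} gives
\begin{equation}\label{eq:b2M}
b^2(M)=L+97-11a.
\end{equation}
With \eqref{eq:L}, this is the stated value.

Next, $H^3(\tilde B')=\bigoplus H^1(S_i)$ has dimension $2L'$, and restriction to $Z$ is the sum of the Gysin maps. The same holds for $\tilde B$. So $b^3(X)=0$ if $a\leq1$. For $a\geq2$ the irregular surfaces are the $Z\cap G_{\zeta,j}$ with $0<j<a$, and all of them occur because $(c,n)\neq(0,0)$. They map to $\Gamma_\zeta$, and their fibres over a general point form an $A_{a-1}$ chain of rational curves.

The intersection form of $Z$ therefore pulls back to $\bigoplus_jH^1(Z\cap G_{\zeta,j})$ as the tensor product of the intersection form of $\Gamma_\zeta$ with the Cartan matrix of $A_{a-1}$, up to sign. This form is nondegenerate, so $\rho^3$ has rank $2(a-1)$. For every $a$ we conclude that
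\begin{equation}\label{eq:b3M}
b^3(M)=2L'-(a-1)_+,
\end{equation}
which is the stated value.

Finally, blowing up a surface $S_i$ lowers $\chi(\Omega^1)$ by $\chi(\cO_{S_i})$. We also have $\chi(\Omega^1_V)=-b^2(V)$, $\chi(\Omega^1_Z)=-\frac12\chi(Z)$ and $\chi(\cO_Z)=0$. So by \eqref{eq:chiO},
\begin{align*}
-\chi(\Omega^1_X)&=2b^2(V)+2\sum_i\chi(\cO_{S_i})-\tfrac12\chi(Z)\\
&=700-50a+2L-2L'-2(n+k)+2c_0.
\end{align*}
Substituting this, \eqref{eq:b2M} and \eqref{eq:b3M} into Proposition \ref{prop:Y}, we get
\[
b^4_-(M)=b^2(M)+505-28a-(a-1)_+-2(n+k)+2c_0,
\]
as stated. The formula for $b^4_+$ is part of Theorem \ref{thm:joyce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:Y} and \ref{prop:betti}, it remains to count the triples. The number of solutions of \eqref{eq:range} is
\[
7\,(496+378+276+190+120+66-31)=10\,465.
\]
Since $b^4=25+b^2-b^3+3b^4_-$, the triple $(b^2,b^3,b^4)$ determines $d_\pm=b^4_-\pm b^2$. The number $d_+$ does not depend on $k$. It is strictly increasing in $n$ and strictly decreasing in $c$, and
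\[
d_+=\begin{cases}14\,359+80(86n-23c)&\text{if }a=0,\\ 12\,559+400(13n-4c)&\text{if }a=1.\end{cases}
\]
Suppose that $(a,c,n,k)$ and $(a',c',n',k')$ give the same triple, with $a\leq a'$.

If $0=a<a'$, then $d_-$ is odd and at least $445$, which forces $a'=1$. But then the two values of $d_+$ differ modulo $80$.

If $1\leq a<a'$, then $29(a'-a)=2(n+k-n'-k')$. So $a'=a+2$, $n+k\geq29$ and $n'+k'\leq1$, and hence $c=0$. The first manifold then has $b^2\geq6927-886a$, while the second has $b^2\leq6927-886a-1772+1284$. This is again a contradiction.

So $a=a'$. If $a\leq1$, the formula for $d_+$ shows that $23$ or $13$ divides $c-c'$, so $(c,n)=(c',n')$. If $a\geq2$, equality of $b^3$ gives $a(n-n')=-2(c-c')$, and the monotonicity of $d_+$ again forces $(c,n)=(c',n')$. Then $b^2$ determines $k$.

The two triples displayed in the theorem come from $(a,c,n,k)=(0,0,30,0)$ and $(6,0,30,0)$.
\end{proof}

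\section{Results and further work}

Table \ref{tab:results} shows the example with the largest $b^2$ for each value of $a$, followed by the example with the smallest $b^2$ overall.

\begin{table}[htbp]
\begin{tabular}{|rrrr|r|r|r|r|}
\hline
$a$&$c$&$n$&$k$&$b^2$&$b^3$&$b^4_+$&$b^4_-$\\
\hline
0&0&30&0&110157&0&331386&110602\\
1&0&30&0&84071&0&253072&84488\\
2&0&30&0&61615&59&185587&62003\\
3&0&30&0&42789&178&128932&43148\\
4&0&30&0&27593&357&83107&27923\\
5&0&30&0&16027&596&48112&16328\\
6&0&30&0&8091&895&23947&8363\\
\hline
6&5&0&0&636&45&2552&968\\
\hline
\end{tabular}
\bigskip
\caption{\label{tab:results}Some of the compact manifolds with holonomy $\Spin(7)$ given by Theorem \ref{thm:main}.}
\end{table}

The calculation can be compared with a known case. If the rays $p_1$ and $q_1$ are omitted, then $n$ can be as large as $42$. For $a=c=0$ and $n=42$ the same method gives $b^2(V)=348$, $b^2(Z)=251$, $\chi(Z)=0$ and $L=151\,352$. It follows that $h^{1,1}(X)=303\,148$ and $h^{3,1}(X)=252$, which are the Hodge numbers of one of the extremal $4$-folds in \cite{KLRY,ETW}. In that case Lemma \ref{lem:S} is not available. The two singular fibres of $V_0$ supply the surface $S$, at the cost of lowering the bound on $n$ from $42$ to $30$.

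We do not claim that our values are the largest that Joyce's construction can give. Sections 5 and 6 use little about $(V,Z,\Theta)$ beyond the smoothness of the centres, the surface $S$ and the nef class $N$. A computer search for other triples with these features should produce many more examples.

\end{document}
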